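\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Classification of\\
Finite Highly Regular Vertex-Coloured Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a vertex-coloured graph $k$-ultrahomogeneous if its partial isomorphisms on
at most $k$ vertices extend to automorphisms, and $k$-tuple regular if isomorphic
sets of at most $k$ vertices have equally many common neighbours of each colour.
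Heinrich, Schneider, and Schweitzer classified the finite graphs with the first
property for $k\geq 4$ and those with the second for $k\geq 5$.

We give a short proof of their theorem. One irreducibility argument replaces the
examination of individual strongly regular graphs and the accompanying parameter
tables. Our reduction to monochromatic graphs does not use their classification.
It therefore also holds for $4$-tuple regular graphs, for which it was known only
conditionally.
\end{abstract}

\section{Introduction}

A graph is \emph{$k$-ultrahomogeneous} ($k$-UH) if its automorphism group realises
all isomorphisms between induced subgraphs with at most $k$ vertices. It is
\emph{ultrahomogeneous} (UH) if this holds for every $k$. The counting counterpart
of this symmetry is \emph{$k$-tuple regularity} ($k$-TR), which asks only that
isomorphic sets of at most $k$ vertices have equally many common neighbours.

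For finite graphs without colours, both properties are very restrictive. The UH
graphs are the disjoint unions of cliques of equal size, their complements, the
$5$-cycle, and the $3\times3$ rook's graph~\cite{Gardiner,GK}. Every $5$-TR graph is
UH~\cite{Cameron80}. The only further $4$-UH graphs are the Schl\"afli graph and its
complement (\cite{Buczak}, see also~\cite[Section~2]{Cameron26}). The $4$-TR graphs
include the McLaughlin graph and have not been classified~\cite{Cameron26}.

Heinrich, Schneider, and Schweitzer~\cite{HSS} extended these classifications to
vertex-coloured graphs. They showed that, apart from four elementary operations,
colours contribute a single new graph, a $2$-coloured Wagner graph.

\textbf{Motivation.} The proof in~\cite{HSS} goes through the possible colour
classes. It treats the $5$-cycle, the rook's graph, the Schl\"afli graph, and the
McLaughlin graph separately, the last two by eliminating $27$ and $372$ parameter
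sets. Imprimitive classes lead to symmetric designs and Hadamard graphs, which need
a further analysis. Since the argument depends on the monochromatic list, it covers
$4$-TR graphs only if the known examples are the only ones. One would like a reason
for the theorem that does not depend on which colour classes exist.

\textbf{Results.} We prove the following for every $k\geq4$
(Corollary~\ref{cor:main}).
\begin{quote}
\emph{A finite coloured graph is $k$-TR (respectively $k$-UH) if and only if it can
be built from monochromatic $k$-TR (respectively $k$-UH) graphs and the $2$-coloured
Wagner graph by colour complementations, colour disjoint unions, homogeneous
blow-ups, and homogeneous matching extensions.}
\end{quote}
This is the main theorem of~\cite{HSS}, now including the case of $4$-TR graphs.
The proof uses only Schur's lemma and the double centraliser theorem. The
monochromatic classifications enter at the very end, to name the building blocks
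in Table~\ref{tab:blocks}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|c|c|c}
 & $4$-TR & $4$-UH & $5$-TR, UH\\ \hline
$K_1$, $C_5$, $3\times3$ rook's graph, $2$-coloured Wagner graph
 & $\checkmark$ & $\checkmark$ & $\checkmark$\\
Schl\"afli graph & $\checkmark$ & $\checkmark$ & \\
McLaughlin graph, any unknown monochromatic $4$-TR graph & $\checkmark$ & &
\end{tabular}
\caption{The building blocks of finite highly regular coloured graphs.}
\label{tab:blocks}
\end{table}

The idea is as follows. Two colour classes share at most one eigenspace $L$.
Individualising a vertex $b$ cuts the classes into cells, and any two cells again
share at most one eigenspace. Once twins are identified, this forces the functions
in $L$ that vanish at $b$ to form an irreducible module. Schur's lemma then shows
that the two classes are joined by a matching or with edge density exactly $1/2$.
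So far only $3$-tuple regularity is needed. In a $4$-TR graph the same dichotomy
applies to the cells, and one linear equation leaves only the Wagner graph.

\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes notation, and
Section~\ref{sec:modules} attaches modules to colour classes. The core of the proof
is the treatment of two colours in Section~\ref{sec:two}. Section~\ref{sec:three}
adds a third colour, and Section~\ref{sec:class} derives the classification.
Section~\ref{sec:conclusion} explains what fails for $k=3$.

\subsection{Related work}

\textbf{Coloured graphs.} The statement of the classification, the four operations,
and the plan of passing from two colours to three are due to~\cite{HSS}. That paper
also determines the $3$-UH extended Hadamard graphs, which we do not need and do
not reprove. Lockett and Truss~\cite{LT} studied homogeneous multipartite graphs,
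where matching extensions already appear. Later work treats countable graphs with
two imprimitive classes~\cite{BH} and finite coloured oriented graphs~\cite{HKS}.

\textbf{Algebraic methods.} Lemma~\ref{lem:constituents} is a special case of
Higman's representation theory of coherent configurations~\cite{Higman75};
see~\cite{Higman88} for two strongly regular classes. The idea of comparing the
eigenspaces of a strongly regular graph with those of its subconstituents, and of
using cubic sums over an eigenspace, goes back to Cameron, Goethals, and
Seidel~\cite{CGS}. The claim in the proof of Lemma~\ref{lem:irreducible} is a module
version of the eigenvalue relations for strongly regular decompositions of Haemers
and Higman~\cite{HH}. Lemma~\ref{lem:trivial} contains Hughes's theorem on symmetric
$3$-designs~\cite{Hughes} and, like its usual proof, uses Fisher's inequality for a
derived design.

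\section{Preliminaries}\label{sec:prelim}

\paragraph{Coloured graphs.}
Graphs are finite, simple, non-empty, and vertex-coloured. Adjacent vertices may
have the same colour. Isomorphisms preserve colours, but in the classification we
disregard the names of the colours. We write $N(v)$ for the neighbourhood of $v$,
$G[X]$ for the subgraph induced by $X$, and $sK_t$ for the disjoint union of $s$
cliques of order $t$. A colour class, or simply \emph{class}, is \emph{trivial} if it
induces a complete or an edgeless graph.

The \emph{type} of a tuple of vertices records the colour of each entry and, for
any two entries, whether they are equal, adjacent, or neither. A \emph{partial
isomorphism} is an isomorphism between two induced subgraphs.

\paragraph{Connections between classes.}
Two distinct classes are \emph{homogeneously connected} if all or none of the
possible edges between them are present, and \emph{linked} otherwise. They are
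\emph{matching-connected} if the edges between them, or the non-edges between them,
form a perfect matching. Two distinct vertices of a class $X$ are \emph{twins with
respect to} a class $Y$ if they have the same neighbours in $Y$. The pair $X,Y$ is
\emph{twin-free} if neither class has twins with respect to the other.

A \emph{colour complementation} exchanges edges and non-edges inside one class or
between two classes. It does not affect which tuples have the same type, and we
apply it freely.

\paragraph{The Wagner graph.}
By the \emph{Wagner graph} we mean the graph on $\mathbb{Z}_8$, coloured by parity,
in which $x$ and $y$ are adjacent if $x-y\in\{1,-1,4\}$. The vertices $x$ and $x+4$
are \emph{antipodal}.

\paragraph{Modules.}
Let $\cA$ be an algebra of real $n\times n$ matrices that contains the identity and
is closed under transposition. Let $\cC$ be the algebra of all matrices commuting
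with $\cA$. Then $\cC$ is also closed under transposition, so the orthogonal
complement of a $\cC$-submodule of $\Real^n$ is a submodule. Hence every submodule is
a direct sum of irreducible ones, and orthogonal projections onto submodules are
homomorphisms. We use two standard facts~\cite[Chapter~XVII]{Lang}.
\begin{itemize}
\item \emph{Double centraliser theorem.} The endomorphisms of the $\cC$-module
$\Real^n$ are exactly the matrices in~$\cA$.
\item \emph{Schur's lemma.} A non-zero homomorphism defined on an irreducible module
is injective. In particular, a self-adjoint endomorphism of an irreducible module is
a scalar, since it has a real eigenvalue.
\end{itemize}

\section{Tuple regularity, individualisation, and constituents}\label{sec:modules}

\begin{definition}
A graph $G$ is \emph{$k$-UH} if each partial isomorphism on at most $k$ vertices is
the restriction of an automorphism. It is \emph{$k$-TR} if, for each class $X$ and
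each set $S$ of at most $k$ vertices, the number of common neighbours of $S$ in $X$
is determined by $X$ and the isomorphism type of $G[S]$.
\end{definition}

Clearly $k$-UH implies $k$-TR. For a vertex $b$, let $G_b$ arise from $G$ by giving
$b$ a colour of its own and splitting the rest of each class into neighbours and
non-neighbours of $b$. The classes of $G_b$ other than $\{b\}$ are called
\emph{cells}.

\begin{lemma}\label{lem:count}
A graph $G$ is $k$-TR if and only if, for every tuple $\bar x$ of length at most $k$
and every type $\tau$, the number of vertices $z$ for which $(\bar x,z)$ has type
$\tau$ depends only on $\tau$ and the type of $\bar x$. If $G$ is $k$-TR, then so are
its colour complementations and the subgraphs induced by unions of classes, and
$G_b$ is $(k-1)$-TR for every vertex $b$.
\end{lemma}

\begin{proof}
Numbers of common neighbours are sums of the stated numbers. Conversely, let $G$ be
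$k$-TR, let $S$ be the set of entries of $\bar x$, and let $X$ be a class. The type
of $\bar x$ determines the contribution of the vertices $z\in S$. For each
$T\subseteq S$ it also determines the number of $z\in X\setminus S$ adjacent to all
of $T$. By inclusion--exclusion it determines the number of $z\in X\setminus S$ with
$N(z)\cap S=T$. This proves the equivalence. The other assertions follow, because
the type of $\bar x$ in $G_b$ carries the same information as the type of
$(b,\bar x)$ in $G$.
\end{proof}

Let $G$ be $2$-TR, and let $\cA(G)$ be the space of real $V(G)\times V(G)$ matrices
whose $(x,y)$-entry depends only on the type of $(x,y)$. It contains the identity
and is closed under transposition. By Lemma~\ref{lem:count} it is closed under
multiplication. A \emph{module of $G$} is a submodule of $\Real^{V(G)}$ for the
centraliser of $\cA(G)$. If $G$ is $3$-TR, then $\cA(G)\subseteq\cA(G_b)$, so modules
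and homomorphisms of $G$ are also modules and homomorphisms of $G_b$. The reader may
think of representations of $\operatorname{Aut}(G)$ being restricted to the
stabiliser of $b$, although no automorphisms are assumed to exist.

For a class $X$, let $X^\circ$ be the space of functions supported on $X$ with sum
zero. It is the image of a matrix in $\cA(G)$ and hence a module. Its irreducible
submodules are the \emph{constituents} of $X$. A module \emph{occurs} in $X$ if it is
isomorphic to a constituent of $X$, and two classes \emph{share} it if it occurs in
both.

\begin{lemma}\label{lem:constituents}
Let $X$ and $Y$ be distinct classes of a $2$-TR graph $G$.
\begin{enumerate}[(i)]
\item The constituents of $X$ are the eigenspaces on $X^\circ$ of the adjacency
matrix of $G[X]$, and they are pairwise non-isomorphic. There is at most one if $X$
is trivial, and there are exactly two otherwise.
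\item The classes $X$ and $Y$ share exactly one constituent if they are linked, and
none otherwise.
\item Let $X$ and $Y$ be linked, and let $M$ be the $X\times Y$ adjacency matrix with
its average entry subtracted from every entry. The copies of the shared constituent
in $X^\circ$ and $Y^\circ$ are the column space and the row space of $M$. The pair is
twin-free if and only if these spaces separate the points of $X$ and of $Y$,
respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
By the double centraliser theorem, the homomorphisms from one class to another are
given by the corresponding blocks of matrices in $\cA(G)$. These blocks have constant
row and column sums, and the all-one block vanishes on functions with sum zero.

Thus the endomorphisms of $X^\circ$ are spanned by the identity and the adjacency
matrix $A$ of $G[X]$. So $A$ has at most two eigenvalues on $X^\circ$, and the
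projections onto its eigenspaces span all endomorphisms. The eigenspaces are
therefore irreducible and non-isomorphic. Moreover, $A$ is a scalar on $X^\circ$
exactly if $X$ is trivial. This proves~(i).

Each constituent has only scalar endomorphisms, so the number of shared constituents
equals $\dim\operatorname{Hom}(Y^\circ,X^\circ)$. This space is spanned by $M$, which
has zero row and column sums and is non-zero exactly if $X$ and $Y$ are linked.
Parts~(ii) and~(iii) follow, as twins correspond to equal rows or columns of $M$.
\end{proof}

We need one example. If $G[X]$ is disconnected, then non-adjacent vertices of $X$
have no common neighbour in $X$, so $G[X]\cong sK_t$ with $s\geq2$. If also $t\geq2$,
then one constituent consists of the functions in $X^\circ$ that are constant on each
clique, and the other of those that sum to zero on each clique.

\section{Bicoloured graphs}\label{sec:two}

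Throughout this section, $R$ (red) and $B$ (blue) form a linked, twin-free pair of
classes in a $3$-TR graph $G$, which may have further classes. Our goal is the
following theorem.

\begin{theorem}\label{thm:two}
If $G$ is $4$-TR, then either $R$ and $B$ are trivial and matching-connected, or
$G[R\cup B]$ is the Wagner graph up to colour complementation.
\end{theorem}

Fix $b\in B$ and put
\[
R_1=R\cap N(b),\quad R_2=R\setminus R_1,\quad
B_1=B\cap N(b),\quad B_2=B\setminus(B_1\cup\{b\}).
\]
The non-empty ones among these sets are the red and blue cells of $G_b$. Constituents
of cells are taken in $G_b$, which is $2$-TR. We use Lemma~\ref{lem:constituents}
constantly, mostly in the following form: \emph{a cell has at most two constituents,
and two cells share at most one.}

\subsection{Trivial colour classes}

\begin{lemma}\label{lem:trivial}
If one of $R$ and $B$ is trivial, then both are trivial and they are
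matching-connected.
\end{lemma}

\begin{proof}
Let $R$ be trivial, $n=|R|$, and $h=|R_1|$. Complementing between $R$ and $B$, we may
assume $h\leq n/2$. Suppose that $h\geq2$. The cells $R_1$ and $R_2$ are trivial and
homogeneously connected, so $R_1^\circ$ and $R_2^\circ$ are irreducible and
non-isomorphic.

Let $C$ be the set of blue vertices other than $b$ that have a neighbour in $R_1$. As
$b$ has no twin, a vertex of $C$ has between $1$ and $h-1$ neighbours in $R_1$, and
hence also in $R_2$. Its cell is therefore linked with both red cells. So this cell
has the constituents $R_1^\circ$ and $R_2^\circ$, and it has $1+(h-1)+(n-h-1)=n-1$
vertices. Only one blue cell can have both constituents. Thus $|C|\leq n-1$.

Now let $r\in R_1$. In $G_r$, the cells $R\setminus\{r\}$ and $B\cap N(r)$ are linked,
because $0<h-1<n-1$. So the irreducible module $(R\setminus\{r\})^\circ$ of dimension
$n-2$ occurs in $B\cap N(r)$. Hence $r$ has at least $n-1$ blue neighbours, and at
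least $n-2$ of them lie in $C$. Counting the edges between $R_1$ and $C$ gives
\[
h(n-2)\leq(h-1)(n-1),
\]
that is, $n\leq h+1$. This contradicts $n\geq2h\geq h+2$.

Hence $h=1$. Since there are no twins, the edges between $R$ and $B$ form a perfect
matching. Then $B^\circ\cong R^\circ$ is irreducible, so $B$ is trivial.
\end{proof}

\subsection{Non-trivial colour classes}

Let $\rho\in(0,1)$ be the edge density between $R$ and $B$, and let $M$ be the
$R\times B$ matrix of Lemma~\ref{lem:constituents}. Its column $m_{b'}$, for
$b'\in B$, has the entry $1-\rho$ at the neighbours of $b'$ and $-\rho$ elsewhere.
Let $L\subseteq R^\circ$ be the span of the columns, and let $d=\dim L$.

We extend each $u\in L$ to $B$ by setting $u(b')=\ip{u}{m_{b'}}$. Inner products are
always taken over $R$. The extension is given by $M^{\mathsf T}$, so it identifies $L$
with a constituent of $B$ as well. As the pair is twin-free, $L$ separates the points
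of $R$ and the points of $B$. Define
\[
L_b=\{u\in L\mid u(b)=0\}.
\]
This is the orthogonal complement of $m_b$ in $L$, and it is a module of $G_b$ of
dimension $d-1$.

For $u\in L$, the sum of $u$ over $R_1$ equals $u(b)$. The sum over $B_1$ is a multiple
of $u(b)$, because $u$ restricts to an eigenvector of $G[B]$. Thus, viewing $L$ as a
constituent of $X$, we have
\begin{equation}\label{eq:Lb}
L_b=L\cap(X_1^\circ\oplus X_2^\circ)\qquad\text{for }X\in\{R,B\}.
\end{equation}
In particular, every irreducible submodule of $L_b$ occurs in a red cell and in a blue
cell.

\begin{lemma}\label{lem:irreducible}
If $R$ and $B$ are non-trivial, then $L_b$ is irreducible.
\end{lemma}

\begin{proof}
All four sets $R_1,R_2,B_1,B_2$ are non-empty.

\medskip\noindent\textbf{Claim.} Let $X\in\{R,B\}$. If $X_1$ and $X_2$ are linked,
then their shared constituent occurs in $L_b$ with multiplicity one.

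\medskip\noindent\textit{Proof of the claim.}
Let $W_i\subseteq X_i^\circ$ be its two copies. The adjacency matrix $A$ of $G[X]$ is
an endomorphism of $X_1^\circ\oplus X_2^\circ$, so it preserves $W_1\oplus W_2$, the sum
of all copies. It is not a scalar there, since its block from $X_1$ to $X_2$ maps $W_1$
onto $W_2$. Hence each of the two eigenspaces of $A$ on $X^\circ$ meets $W_1\oplus W_2$
in a single copy. One of these eigenspaces is $L$, and the claim follows
from~\eqref{eq:Lb}.\hfill$\blacksquare$

\medskip
The cells $R_1$ and $R_2$ are linked. Otherwise, after complementing inside $R$ if
necessary, no edge joins them. Then $G[R]\cong sK_t$ with $s,t\geq2$, and $m_b$ is
constant on each clique. So all of $L$ is constant on each clique, although $L$
separates the points of $R$.

\medskip\noindent\textbf{Case 1: $B_1$ and $B_2$ are linked.}
Let $W$ be shared by the red cells and $W'$ by the blue cells. By the claim, both
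occur in $L_b$. So $W$ occurs in some $B_j$ and $W'$ occurs in some $R_i$. The cells
$R_i$ and $B_j$ share both $W$ and $W'$, whence $W\cong W'$. Thus $W$ occurs in all four
cells. Any other irreducible submodule of $L_b$ would be a second constituent shared
by a red and a blue cell. Since $W$ has multiplicity one, $L_b\cong W$.

\medskip\noindent\textbf{Case 2: $B_1$ and $B_2$ are homogeneously connected.}
After complementing inside $B$ if necessary, no edge joins them. So $G[B]\cong sK_t$
with $s,t\geq2$. Since $L$ separates the points of $B$, it consists of the functions
that sum to zero on each blue clique. It contains the rows of $M$, so each red vertex
has exactly $\rho t$ neighbours in each blue clique. Moreover,
\[
L_b=B_1^\circ\oplus W,
\]
where $W$ is the constituent of $B_2$ formed by the functions that sum to zero on each
of its $s-1$ cliques. Here $\dim B_1^\circ=t-2$ and $\dim W=(s-1)(t-1)$. If $t=2$, we
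are done.

Suppose that $t\geq3$. Then $B_1^\circ$ is irreducible, and it is not isomorphic to $W$
because $B_1$ and $B_2$ are not linked. The rows of $M$ restrict to non-zero elements
of $W$, so both red cells share $W$ with $B_2$. Hence $B_1^\circ$ occurs in exactly one
red cell. Complementing between $R$ and $B$ if necessary, let this cell be $R_2$. Then
$R_1$ and $B_1$ are homogeneously connected. A vertex of $R_1$ is not adjacent to the
whole clique $\{b\}\cup B_1$, so $b$ is its only neighbour there, and $\rho=1/t$. We
know both constituents of $R_2$, so
\[
|R_2|=1+(t-2)+(s-1)(t-1)=s(t-1)\qquad\text{and}\qquad |R_1|=\frac{|R_2|}{t-1}=s.
\]
But $W$ occurs in $R_1$ and $\dim W>s-1$, a contradiction.
\end{proof}

All columns of $M$ have the same squared length $\nu$. For $b'\in B$ put
$\gamma(b')=\ip{m_b}{m_{b'}}/\nu$. This number depends only on the type of $(b,b')$,
and it equals $1$ only for $b'=b$.

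\begin{lemma}\label{lem:half}
If $R$ and $B$ are non-trivial, then $\rho=1/2$.
\end{lemma}

\begin{proof}
Pointwise multiplication by $m_b$ on $R$ belongs to $\cA(G_b)$. Followed by the
orthogonal projection onto $L_b$, it gives a self-adjoint endomorphism of $L_b$. By
Lemma~\ref{lem:irreducible} this is a scalar $\kappa$. Thus, with all sums taken over
$R$,
\[
\sum m_b\,u^2=\kappa\,\ip{u}{u}\qquad\text{for all }u\in L_b.
\]
Put $\sigma=1-2\rho$. Every column $m$ of $M$ satisfies $m^2=\sigma m+\rho(1-\rho)$
pointwise. Let $b'\neq b$ and $\gamma=\gamma(b')$, and write $m_{b'}=\gamma m_b+u$ with
$u\in L_b$. Then $\ip uu=(1-\gamma^2)\nu$ and $\sum m_b^2u=0$. Therefore
\[
\sigma\gamma\nu=\sum m_b\,m_{b'}^2
=\gamma^2\sum m_b^3+\sum m_b\,u^2
=\sigma\gamma^2\nu+\kappa(1-\gamma^2)\nu .
\]
Dividing by $(1-\gamma)\nu$, we obtain $\sigma\gamma=\kappa(1+\gamma)$.

If $\sigma\neq0$, this equation has at most one solution $\gamma$. Then all off-diagonal
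entries of $M^{\mathsf T}M$ are equal, so $M^{\mathsf T}M$ is a non-zero scalar on
$B^\circ$. Hence $B^\circ$ is the row space of $M$ and is irreducible. This is impossible
as $B$ is non-trivial.
\end{proof}

\subsection{Applying the dichotomy to the cells}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:trivial} we may assume that $R$ and $B$ are non-trivial. Then $L_b$ is
irreducible and $\rho=1/2$. In particular, $|R_1|=|R|/2\geq2$.

The space $L$ is spanned by $L_b$ and $m_b$, and the extended function $m_b$ is constant
on each red or blue cell. So $L_b$ separates the points of each such cell $C$. If
$|C|\geq2$, the restriction map $L_b\to C^\circ$ is therefore non-zero, and hence
injective. By Lemma~\ref{lem:constituents}, any two of these cells with at least two
vertices share $L_b$, and they form a linked, twin-free pair.

Let $\gamma_j$ be the value of $\gamma$ on $B_j$. As $\rho=1/2$, the edge density between
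$R_1$ and $B_j$ is $(1+\gamma_j)/2$, which is less than $1$. If $|B_j|=1$, this density
must be $0$. Otherwise we apply Lemmas~\ref{lem:trivial} and~\ref{lem:half} to the pair
$R_1,B_j$ in the $3$-TR graph $G_b$. So for each $j\in\{1,2\}$ one of the following holds:
\begin{enumerate}[(a)]
\item $|B_j|=1$ and $\gamma_j=-1$;
\item $R_1$ is trivial, $|B_j|=|R_1|=d$, and $\gamma_j=\pm(1-2/d)$;
\item $R_1$ is non-trivial and $\gamma_j=0$.
\end{enumerate}

If $R_1$ is trivial, then $R_1^\circ\cong L_b$ and $|R|=2d$. If it is not, then any two
distinct columns of $M$ are orthogonal or opposite. Since the columns span $L$ and sum
to zero, we then have $|B|=2d$. Exchanging the colours if necessary, we may thus assume
that $|R|=2d$. Now $|R_1|=d$, so $R_1^\circ\cong L_b$ and $R_1$ is trivial. This
excludes~(c).

The columns of $M$ sum to zero, so
\[
1+|B_1|\gamma_1+|B_2|\gamma_2=0 .
\]
The term $|B_j|\gamma_j$ is $-1$ in case~(a) and $\pm(d-2)$ in case~(b). If both terms
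come from the same case, the left-hand side is odd. So there is one term of each kind,
and $d=2$. Hence $|R|=|B|=4$.

The edges between $R$ and $B$ now form a $2$-regular bipartite graph on eight vertices
without twins, which is an $8$-cycle. On this cycle, two vertices of the same colour
have no common neighbour if they are opposite, and one otherwise. By $2$-tuple
regularity, the opposite pairs in each class are exactly its edges or exactly its
non-edges. Up to colour complementation, this is the Wagner graph.
\end{proof}

\section{Tricoloured graphs}\label{sec:three}

For each outcome of Theorem~\ref{thm:two}, we determine how a third class can be
attached.

\begin{lemma}\label{lem:wagner-third}
Let $R$ and $B$ be classes of a $3$-TR graph $G$ that together induce the Wagner graph.
Then both are homogeneously connected to every other class.
\end{lemma}

\begin{proof}
It suffices to show that no vertex $y\notin R\cup B$ splits $R$ or $B$ into two cells of
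$G_y$. Suppose that $y$ splits $R=\{0,2,4,6\}$. Cells induce regular graphs, so $y$ has
exactly two red neighbours. If these are not antipodal, say $0$ and $2$, then the
vertices $1,3,5$ have $2,1,0$ neighbours in the cell $\{0,2\}$. This is impossible, since
there are at most two blue cells. So the red neighbours of $y$ are antipodal, say $0$
and $4$.

Likewise, if $y$ splits $B$, then its blue neighbours are antipodal. In any case $y$ is
adjacent to both or neither of $3$ and $7$. Hence $(y,1,3)$ and $(y,1,7)$ have the same
type. But the second triple has the common red neighbour $0$, and the first has none.
\end{proof}

\begin{lemma}\label{lem:matching-third}
Let $R$, $B$, and $Y$ be distinct classes of a $2$-TR graph, and let the edges between $R$
and $B$ form a perfect matching $r\mapsto r'$. After complementing between $B$ and $Y$ if
necessary, $r$ and $r'$ have the same neighbours in $Y$ for all $r\in R$.
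\end{lemma}

\begin{proof}
Let $y\in Y$ and $r\in R$. Then $y$ is adjacent to $r'$ exactly if $y$ and $r$ have a common
neighbour in $B$. So the type of $(y,r)$ determines the type of $(y,r')$, and by symmetry
the converse holds too. Hence the two adjacencies always agree or always disagree.
\end{proof}

\section{Reductions and classification theorems}\label{sec:class}

Besides colour complementation, the classification uses three operations
from~\cite{HSS}. A \emph{colour disjoint union} is a disjoint union of two graphs with no
colour in common. The other two start from an edgeless class $X$ of a graph $G$.
\begin{itemize}
\item A \emph{homogeneous blow-up} replaces each $x\in X$ by a clique of a fixed order
$t\geq2$, whose vertices inherit the colour and the neighbours of $x$.
\item A \emph{homogeneous matching extension} adds, for each $x\in X$, a vertex $x'$ with
neighbourhood $N_G(x)\cup\{x\}$. All added vertices receive the same new colour.
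\end{itemize}
A graph is \emph{reduced} if no sequence of colour complementations turns it into the
result of one of these three operations. Below, HR stands for either TR or UH.

\begin{lemma}\label{lem:operations}
For each of the four operations and each $k\geq1$, the resulting graph is $k$-HR if and
only if the original graph or graphs are $k$-HR.
\end{lemma}

\begin{proof}
Colour complementation preserves partial isomorphisms and automorphisms, so
Lemma~\ref{lem:count} settles this case. In a colour disjoint union, partial isomorphisms,
automorphisms, and counts of extensions can be considered in each part separately.

Let $H$ be a blow-up or a matching extension of $G$ at $X$, and let $\pi\colon V(H)\to V(G)$
send each vertex to its origin. We regard $G$ as an induced subgraph of $H$ that meets each
fibre of $\pi$ once. Two distinct vertices lie in the same fibre exactly if they are adjacent
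and both lie over $X$. Vertices in different fibres are adjacent exactly if their images are.
So the type of a tuple $\bar x$ in $H$ carries the same information as its colours, its
equalities, and the type of $\pi(\bar x)$.

A partial isomorphism $\varphi$ of $H$ thus induces one of $G$. If the latter extends to an
automorphism of $G$, we extend $\varphi$ by colour-preserving bijections between corresponding
fibres and obtain an automorphism of $H$. Conversely, a partial isomorphism of $G$ is one of
$H$, and an automorphism of $H$ extending it induces an automorphism of $G$ extending it. This
settles UH.

For TR, count the extensions $(\bar x,z)$ of a given type in $H$. If the type places $z$ in a
fibre that meets $\bar x$, their number is determined by the types alone. Otherwise it equals
the number of extensions of $\pi(\bar x)$ of the corresponding type in $G$, multiplied by $t$
if $z$ has the blown-up colour. As every tuple of $G$ is a tuple of $H$, Lemma~\ref{lem:count}
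gives both implications.
\end{proof}

\begin{lemma}\label{lem:wagner}
The Wagner graph is reduced and UH.
\end{lemma}

\begin{proof}
Its two classes are linked, twin-free, and non-trivial, so it is reduced. The type of a pair
$(x,y)$ determines $x-y$ up to sign. Let $\varphi$ be a partial isomorphism. After exchanging
the names of the colours if necessary and rotating, we may assume $\varphi(0)=0$. Then
$\varphi(x)=\pm x$ throughout its domain. If $\varphi(x)=x$ and $\varphi(y)=-y$, then
$x+y=\pm(x-y)$, so $2x=0$ or $2y=0$. Hence a single sign works for the whole domain, and
$\varphi$ extends to one of the automorphisms $x\mapsto\pm x$.
\end{proof}

\begin{theorem}\label{thm:reduced}
Up to colour complementation, the Wagner graph is the only reduced $4$-TR graph with more than
one colour.
\end{theorem}

\begin{proof}
Let $G$ be such a graph. It has linked classes, as otherwise it is a colour disjoint union up
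to colour complementation. We first describe an arbitrary linked pair $R,B$.

Suppose that $R$ has twins with respect to $B$. Twins are recognised by their number of common
blue neighbours, so being twins depends only on the type of the pair. Not all red vertices are
twins of each other, since $R$ and $B$ are linked. Hence, after complementing inside $R$ if
necessary, two red vertices are twins exactly if they are adjacent. So $G[R]\cong sK_t$ with
$s,t\geq2$, and $G[R\cup B]$ is a blow-up at $R$.

Undo this blow-up, and do the same for $B$ if it has twins. By Lemma~\ref{lem:operations} we
obtain a linked, twin-free pair in a $4$-TR graph, and Theorem~\ref{thm:two} applies. If the
outcome is the Wagner graph, then nothing was undone, because its classes are non-trivial. So,
up to colour complementation, $G[R\cup B]$ is either the Wagner graph or arises from a perfect
matching between two edgeless classes by blowing up none, one, or both of them.

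If some linked pair is of the first kind, then $G$ has no other class, by
Lemma~\ref{lem:wagner-third} and since $G$ is reduced. Assume now that all linked pairs are of
the second kind, and let $R,B$ be one of them.

If $R$ is non-trivial, we may assume that $G[R]\cong sK_t$ with $s,t\geq2$. The complement of
this graph is connected, so in every linked pair containing $R$ the blown-up cliques are the
components of $G[R]$. Each vertex outside $R$ is thus adjacent to all or none of each
component. So $G$ is a blow-up, a contradiction.

Hence $R$ is trivial, and so is $B$. After colour complementations, they are edgeless and
joined by a perfect matching. By Lemma~\ref{lem:matching-third}, further colour
complementations turn $G$ into a matching extension. This is again a contradiction.
\end{proof}

\begin{corollary}\label{cor:main}
Let $k\geq4$. A graph is $k$-HR if and only if it can be built from monochromatic $k$-HR graphs
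and copies of the Wagner graph by colour complementations, colour disjoint unions, homogeneous
blow-ups, and homogeneous matching extensions.
\end{corollary}

\begin{proof}
All such graphs are $k$-HR by Lemmas~\ref{lem:operations} and~\ref{lem:wagner}. Conversely, let
$G$ be $k$-HR, and hence $4$-TR. If $G$ is reduced, it is monochromatic or
Theorem~\ref{thm:reduced} applies. Otherwise it is built from smaller graphs, which are $k$-HR
by Lemma~\ref{lem:operations}, and we use induction on the order.
\end{proof}

Every $sK_t$ can be built from $K_1$ by blow-ups and a complementation. The monochromatic
results quoted in the introduction~\cite{Gardiner,GK,Cameron80,Buczak} therefore give the
explicit classification.

\begin{corollary}\label{cor:explicit}
For $k\geq5$, the $k$-TR graphs, the $k$-UH graphs, and the UH graphs coincide. They are the
graphs built by the four operations from $K_1$, $C_5$, the $3\times3$ rook's graph, and the
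Wagner graph. The $4$-UH graphs are obtained by adding the Schl\"afli graph to this list.\qed
\end{corollary}

\section{Conclusion and further research}\label{sec:conclusion}

For $k\geq4$, all that remains open is the monochromatic question of which $4$-TR graphs exist.
For $k=3$, Lemmas~\ref{lem:trivial} and~\ref{lem:half} still show that a linked, twin-free pair
is matching-connected or has density $1/2$. However, two new phenomena appear.

First, a primitive strongly regular class can be linked to another class, a possibility left
open in~\cite{HSS}. If $G$ is the Schl\"afli graph, then $G_v$ is $3$-UH. The $16$ neighbours of
$v$ induce the complement of the $5$-regular Clebsch graph, and each of the $10$ non-neighbours
is adjacent to $8$ of them.

Second, a reduced $3$-TR graph can have three imprimitive classes. The following example comes
from real mutually unbiased bases, whose triple regularity as association schemes is due to
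Suda~\cite{Suda}. Take as classes the vectors $\pm2e_i$ in $\Real^4$, the vectors in
$\{\pm1\}^4$ with an even number of minus signs, and those with an odd number. Join $x$ to $-x$,
and join vertices of different colours if their inner product is $2$ rather than $-2$. All
classes are non-trivial and all pairs are linked and twin-free, so the graph is reduced.

To see that it is $3$-TR, let $X$ be a class and $|S|\leq3$. If $S$ contains some $x\in X$, the
only candidate for a common neighbour in $X$ is $-x$, and the type of $S$ decides whether it is
one. Otherwise, as $X$ is an orthogonal basis together with its negative, the number of common
neighbours in $X$ is
\[
\sum_{x\in X}\ \prod_{u\in S}\Bigl(\frac12+\frac{\ip ux}{4}\Bigr)
=2^{-|S|}\Bigl(8+2\sum_{\{u,w\}\in\binom S2}\ip uw\Bigr),
\]
and the inner products are determined by the types.

Any two of these classes induce an extended Hadamard graph in the sense of~\cite{HSS}. The
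example therefore contradicts Theorems~5.1 and~6.8 of the arXiv version of~\cite{HSS}, which
concern $k=3$. The classification for $k\geq4$ is unaffected, since it needs the former theorem
only for the Wagner graph, where Lemma~\ref{lem:wagner-third} proves it. It would be interesting
to know which further pairs of density $1/2$ occur in $3$-UH graphs.

\end{document}
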